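\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}
\newcommand\R{{\mathbb R}}
\newcommand\E{{\mathbb E}}
\def\AA{{\mathcal A}}
\def\BB{{\mathcal B}}
\def\CC{{\mathcal C}}
\def\LL{{\mathcal L}}
\def\RR{{\mathcal R}}
\def\VV{{\mathcal V}}
\def\eps{{\varepsilon}}
\def\one{{\bf 1}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[On the stationary state of the runs and tumbles equation]{On the stationary state of the runs and tumbles equation: monotonicity, tails and sharp rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the stationary state of the linear runs and tumbles equation in any dimension and for any bias $\chi\in(0,1)$. We prove that its spatial density is radially decreasing. It is therefore also a stationary state of the nonlinear chemotaxis system, which answers a question of Mischler and Weng. We find an equivalent of the density at infinity, whose form changes at a critical bias when $d\ge4$. We then obtain exponential stability in the optimal range of weights, and the exact decay rate and constant for polynomial weights. The proofs rest on a differential inequality and on barriers for the operator which maps the position of a tumble to that of the next one.
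\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{The ``runs and tumbles'' equation}
A population of bacteria which alternate straight runs and random changes of velocity is described by a density $f(t,x,v)$ solving
\begin{equation}\label{eq:RT}
\partial_t f=\LL f:=-v\cdot\nabla_x f+\int_\VV K'f'\,dv'-Kf .
\end{equation}
Here $x\in\R^d$, $d\ge1$, the velocity lies in the ball $\VV=B(0,V_0)$ of volume one, and primes denote evaluation at $v'$. If the cells follow a signal which they emit themselves, the tumbling rate is
\begin{equation}\label{eq:NL}
K=1-\chi\sign(\partial_tS+v\cdot\nabla_xS),\qquad -\Delta S+S=\int_\VV f\,dv,
\end{equation}
with $\chi\in(0,1)$. A prescribed, steady and radially decreasing signal gives instead
\begin{equation}\label{eq:K}
K(x,v)=1+\chi\sign(x\cdot v).
\end{equation}
Unless otherwise stated, $K$ is given by \eqref{eq:K}. We denote by $S_\LL$ the corresponding semigroup, which preserves positivity and mass.

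We set $\|f\|_{L^p(m)}=\|mf\|_{L^p}$, $m_\gamma=e^{\gamma|x|}$, $\langle x\rangle^2=1+|x|^2$ and $L^1_k=L^1(\langle x\rangle^k)$. The symbol $\lesssim$ denotes an inequality up to a constant factor, and $\asymp$ a two-sided one.

Our starting point is the theorem of Mischler and Weng \cite[Theorem 1.1]{MW}, which we use in the following form. \emph{There exist $\gamma_0,\kappa_0>0$ and a stationary state $G>0$ of \eqref{eq:RT}--\eqref{eq:K} with mass one, such that $G\in L^1(m_{\gamma_0})\cap L^\infty(m_{\gamma_0})$ and}
\begin{equation}\label{eq:MW}
\|S_\LL(t)-\Pi\|_{L^1(m_{\gamma_0})\to L^1(m_{\gamma_0})}\lesssim e^{-\kappa_0t},\qquad \Pi f:=G\iint f\,dxdv .
\end{equation}
Their theorem covers the weights $m_\gamma$ with $\gamma$ small enough, and gives the rates $t^{-\ell}$, $\ell<k$, for data in $L^1_k$. They leave open whether the signal produced by $G$ is radially decreasing, so that $G$ would also solve the nonlinear problem.

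\subsection{Main results}
Throughout the paper
$$
a:=1-\chi,\qquad b:=1+\chi,\qquad \bar K(u):=1+\chi\sign u,\qquad V_1:=\int_\VV|v_1|\,dv,
$$
and $\bar K$ alone means $\bar K(v_1)$. For $\gamma\in\R$, let $\lambda_0(\gamma):=\esssup_\VV(\gamma v_1-\bar K)$ and
$$
\Lambda(\gamma,\lambda):=\int_\VV\frac{\bar K\,dv}{\bar K+\lambda-\gamma v_1},\qquad
H(\gamma):=\inf\{\lambda>\lambda_0(\gamma);\ \Lambda(\gamma,\lambda)<1\}.
$$
Writing $\Lambda(\gamma)=\Lambda(\gamma,0)$, we define
\begin{equation}\label{eq:gammabeta}
\begin{aligned}
\gamma^*&:=\sup\{\gamma\in(0,b/V_0];\ \Lambda(\gamma)\le1\},\\
\beta&:=\begin{cases}\dfrac{d-1}2\Bigl(1+\dfrac{\Lambda'(0)}{\Lambda'(\gamma^*)}\Bigr)&\hbox{if }\Lambda(\gamma^*)=1,\\[2mm] d&\hbox{if }\Lambda(\gamma^*)<1.\end{cases}
\end{aligned}
\end{equation}
By Lemma~\ref{lem:disp}, the second case occurs exactly when $d\ge4$ and $\chi$ exceeds a threshold $\chi_d\in(0,1)$.

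\begin{theo}\label{theo:main}
Let $d\ge1$, $\chi\in(0,1)$ and $\varrho:=\int_\VV G\,dv$.

\smallskip
(1) The density $\varrho$ is a strictly decreasing function of $|x|$.

\smallskip
(2) There exists $C^*\in(0,\infty)$ such that
\begin{equation}\label{eq:tail}
\varrho(x)\sim C^*|x|^{-\beta}e^{-\gamma^*|x|}\quad\hbox{as }|x|\to\infty .
\end{equation}
Moreover $G\gtrsim\varrho$, and $G\asymp\varrho$ if $\gamma^*<b/V_0$. We have $G\in L^\infty(m_\gamma)$ for all $\gamma<\gamma^*$, while $G\notin L^1(m_{\gamma^*})$.

\smallskip
(3) For every $\gamma\in(0,\gamma^*)$ we have $H(\gamma)<0$, and for every $\lambda>\max(H(\gamma),-\kappa_0)$,
\begin{equation}\label{eq:exp}
e^{H(\gamma)t}\le\|S_\LL(t)-\Pi\|_{L^1(m_\gamma)\to L^1(m_\gamma)}\lesssim e^{\lambda t},\qquad t\ge0 .
\end{equation}

(4) If $0<c<\chi V_1<c'$, there are $C,\kappa>0$ such that for every probability density $f_0$ and every $t\ge0$,
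\begin{equation}\label{eq:TV}
2\iint_{|x|>c't}f_0-Ce^{-\kappa t}\le\|S_\LL(t)f_0-G\|_{L^1}\le2\iint_{|x|>ct}f_0+Ce^{-\kappa t}.
\end{equation}
In particular, for every $k>0$, $\|S_\LL(t)-\Pi\|_{L^1_k\to L^1}\sim2(\chi V_1t)^{-k}$ as $t\to\infty$.
\end{theo}

By (2), the range of weights in (3) cannot be enlarged. Since $H$ tends to $0$ at both ends of $(0,\gamma^*)$, the optimal rate is exactly $H(\gamma)$ near these ends. The theorem has the following consequence for the coupled problem. We call $f$ \emph{symmetric} if $f(Ox,Ov)=f(x,v)$ for every orthogonal matrix $O$.

\begin{theo}\label{theo:NL}
Let $d\ge1$ and $\chi\in(0,1)$.

\smallskip
(1) The pair $(G,S)$, with $S=(1-\Delta)^{-1}\varrho$, is a stationary solution of the nonlinear system \eqref{eq:RT}--\eqref{eq:NL}.

\smallskip
(2) Consider that system without the term $\partial_tS$. There is $\eps>0$ such that every symmetric $f_0$ with $|f_0-G|\le\eps G$ generates a unique symmetric solution $f\in C([0,\infty);L^1)$. This solution converges exponentially fast to $\Pi f_0$ in $L^1(m_\gamma)$ for every $\gamma<\gamma^*$.
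\end{theo}

In dimension $d=1$, where $\beta=0$, the exponent $\gamma^*$ and the behaviour of $G$ at infinity were found by Calvez, Raoul and Schmeiser \cite{CRS} through a Milne problem. Still for $d=1$, the monotonicity of $\varrho$ and Theorem~\ref{theo:NL}(1) are due to Calvez \cite{Cal}, who deforms the velocity law into a two-velocity one. Nonlinear stability has been studied in \cite{CH,CFH} for simplified one-dimensional models.

In higher dimension, Evans and Yolda\c{s} \cite{EY,EY2} extended the result of \cite{MW} to more general signals and tumbling kernels, again for small exponential weights; see also \cite{Fet}. For unbounded velocities, Bouin, Evans and Ziviani \cite{BEZ} obtained the rate $t^{-k}$, $k>1$, and stretched exponential upper and lower bounds on the density, with different exponents. To our knowledge, neither the monotonicity nor the decay exponent of $\varrho$ was known for any $d\ge2$.

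The function $H$ is the Hamiltonian of a velocity jump process. That its eigenvalue problem may degenerate in high dimension was observed in \cite{Cai,BC}. The two regimes in \eqref{eq:gammabeta} resemble the saturation transition for correlation functions described in \cite{AIOV}.

\smallskip
We work with the density of tumbles $I=\int_\VV KG\,dv$, which is the fixed point of a Markov operator $T$. This operator does not preserve radial monotonicity. Our main observation is that, for a suitable function $\alpha(r)\ge0$,
$$
(TJ)'+\alpha\,(TJ-J)\le0\quad\hbox{for every radially nonincreasing }J .
$$
The defect $TJ-J$ telescopes along an orbit of $T$. The Ces\`aro means of a well chosen orbit are therefore monotone, and so is their limit. One ingredient of the inequality, a single change of sign with respect to the speed, is inspired by \cite{Cal}.

Some questions remain open. We do not identify the optimal rate in \eqref{eq:exp} when $H(\gamma)<-\kappa_0$. Nor do we prove nonlinear stability for non-symmetric perturbations, or when $\partial_tS$ is kept in \eqref{eq:NL}.

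\smallskip
The paper is organized as follows. Section~\ref{sec:T} introduces $T$. Section~\ref{sec:mono} proves part (1) of both theorems. Section~\ref{sec:tail} deals with the tails, and Section~\ref{sec:stab} with the long time behaviour.

\section{The density of tumbles}\label{sec:T}

For a function $J$ on $\R^d$ we set
$$
\RR J(x,v):=\int_0^\infty J(x-\tau v)\,e^{-\int_0^\tau K(x-\tau'v,v)\,d\tau'}\,d\tau,\qquad TJ:=\int_\VV K\,\RR J\,dv .
$$
The function $I:=\int_\VV KG\,dv$ is bounded and integrable, and $a\varrho\le I\le b\varrho$. Integrating $v\cdot\nabla_xG+KG=I$ along characteristics gives
$$
G=\RR I,\qquad I=TI ,
$$
and we use the representatives given by these formulas.

The operator $T$ is positive and bounded on $L^\infty$. It preserves the integral, because
$$
\int_0^\infty K(y+\tau v,v)\,e^{-\int_0^\tau K(y+\tau'v,v)\,d\tau'}\,d\tau=1 .
$$
Along the segment from $y$ to $x$, the distance to the origin decreases over a length $\ell_-\ge0$ and then increases over a length $\ell_+\ge0$. Thus
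\begin{equation}\label{eq:ell}
\ell_-+\ell_+=|x-y|,\qquad \ell_+\ge|x|-|y| .
\end{equation}
The change of variables $y=x-\tau v$ gives $TJ(x)=\int P(x,y)J(y)\,dy$, with
\begin{equation}\label{eq:P}
P(x,y)=K(x,x-y)\int_{|x-y|/V_0}^\infty\exp\Bigl(-\frac{a\ell_-+b\ell_+}{|x-y|}\,\tau\Bigr)\frac{d\tau}{\tau^d}.
\end{equation}
In particular $P$, and hence $I$, has a positive lower bound on every bounded set.

\begin{lem}\label{lem:comp}
Let $w\in L^1(\R^d)$.

(1) If $w=Tw$, then $w$ is a multiple of $I$.

(2) If $w\le0$ in some ball and $w\le Tw$ outside this ball, then $w\le0$.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:comp}]
In both cases $w_+\le Tw_+$. The two sides have the same integral, so they are equal. As $P>0$, either $w_+=0$ or $w_+>0$ almost everywhere. This proves (2). For (1), we subtract a multiple of $I$ so that $\int w=0$. The same alternative then forces $w=0$.
\end{proof}

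Since $T$ commutes with orthogonal transformations, $I$ and $\varrho$ are radial. We view radial functions as functions of $r=|x|$.

We describe a velocity by its speed $s=|v|$, by $\mu=|x\cdot v|/(rs)$ and by the sign of $x\cdot v$. These three variables are independent under $dv$. We call $\nu$ the law of $s$ and $\omega$ the law of $\mu$, and we write $\E$ for the integral against $\nu\otimes\omega$. If $d=1$, then $\omega=\delta_1$. If $d\ge2$, then $\omega$ has the density
$$
\omega(\mu)=\omega(0)(1-\mu^2)^{(d-3)/2},\qquad 0\le\mu<1 .
$$

\section{Monotonicity of the stationary state}\label{sec:mono}

\subsection{A differential inequality for $T$}
We begin with a property of the angular law.

\begin{lem}\label{lem:cross}
Let $A>0$, with $A\le1$ if $d\ge2$, and set
$$
N_A(z):=\int(z\mu-A)\,e^{-z\mu}\,\omega(d\mu),\qquad z>0 .
$$
Then $e^{z\mu_0}N_A(z)$ is nondecreasing for some $\mu_0\in[0,1]$. In particular $N_A$ changes sign at most once, from negative to positive.
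\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:cross}]
For $d=1$ take $\mu_0=1$. For $d=2,3$ take again $\mu_0=1$. For $d\ge4$ define $\mu_0\in[0,1)$ by $(d-3)\mu_0^2=(1-A)(1-\mu_0^2)$. For every $d\ge2$, the function $\mu(\mu_0-\mu)\omega(\mu)$ then vanishes at $0$ and at $1$. Integrating by parts the term which contains the factor $z$, we get
\begin{align*}
\frac d{dz}\bigl(e^{z\mu_0}N_A\bigr)&=\int_0^1\bigl[\mu+(z\mu-A)(\mu_0-\mu)\bigr]e^{z(\mu_0-\mu)}\,\omega\,d\mu\\
&=\int_0^1(\mu_0-\mu)\Bigl[1-A-\frac{(d-3)\mu^2}{1-\mu^2}\Bigr]e^{z(\mu_0-\mu)}\,\omega\,d\mu .
\end{align*}
The last integrand is nonnegative by the choice of $\mu_0$.
\end{proof}

Let $F(r):=\E\,e^{-br\mu/s}$ and
\begin{equation}\label{eq:alpha}
\alpha:=-\frac{F'}F\quad\hbox{if }d=1,\qquad \alpha:=\min\Bigl(-\frac{F'}F,\frac1r\Bigr)\quad\hbox{if }d\ge2 .
\end{equation}
This function is positive and continuous on $(0,\infty)$. It is integrable near $0$ because $F(0^+)=1$. We denote by $\CC$ the cone of bounded, integrable, nonnegative and radially nonincreasing functions on $\R^d$.

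\begin{prop}\label{prop:key}
For every $J\in\CC$, the function $TJ$ is continuous for $r>0$ and
\begin{equation}\label{eq:key}
(TJ)'+\alpha\,(TJ-J)\le0\quad\hbox{in }\mathcal D'(0,\infty).
\end{equation}
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Every $J\in\CC$ is almost everywhere equal to $\int\one_{B(0,R)}\,\sigma(dR)$ for a finite measure $\sigma\ge0$ on $(0,\infty)$. We may thus assume $J=\one_{B(0,R)}$. We write $\psi=TJ$ and argue in three steps.

\smallskip\noindent{\sl Step 1. Explicit formulas.}
Let $g^\pm(r,s,\mu)$ be the value of $\RR J(x,v)$ for $\pm x\cdot v>0$, so that $2\psi=\E(ag^-+bg^+)$. The line $x+\R v$ lies at distance $p=r\sqrt{1-\mu^2}$ from the origin. We set
$$
L:=\sqrt{(R^2-p^2)_+},\qquad z:=\frac{br}s,\qquad \Psi:=\frac ba\bigl(1-e^{-aL/s}\bigr)-1 .
$$
Parametrize the line by arclength in the direction of $v$, starting from its closest point to the origin. Then $x$ has coordinate $\pm r\mu$, the source $J$ is the indicator of $(-L,L)$, and $K$ equals $a$ on the negative half-line and $b$ on the positive one. Integration gives
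\begin{equation}\label{eq:g}
\begin{aligned}
ag^-&=1-E,& bg^+&=1+D&&\hbox{if }r\le R,\\
ag^-&=0,& bg^+&=e^{-z\mu}\bigl(e^{bL/s}+\Psi\bigr)&&\hbox{if }r\ge R,
\end{aligned}
\end{equation}
where
$$
E:=e^{-a(L-r\mu)/s},\qquad D:=e^{-z\mu}\,\Psi .
$$
The functions $g^\pm$ are bounded and continuous in $r$, so $\psi$ is continuous. It is therefore enough to prove \eqref{eq:key} on $(R,\infty)$ and on $(0,R)$ separately.

Fix $r$ and let $A:=r\alpha(r)$. By Lemma~\ref{lem:cross}, there is $s_0\in[0,V_0]$ such that $N_A(br/s)$ is nonnegative for $s<s_0$ and nonpositive for $s>s_0$. Hence
\begin{equation}\label{eq:cheb}
\int h(s)N_A(z)\,\nu(ds)\ge h(s_0)\,\bar N,\qquad \bar N:=\int N_A(z)\,\nu(ds)=-rF'-AF,
\end{equation}
for nonincreasing $h$. By \eqref{eq:alpha}, either $\bar N=0$, or else $d\ge2$, $A=1$ and $\bar N>0$.

\smallskip\noindent{\sl Step 2. The region $r>R$.}
The quantity $e^{bL/s}+\Psi$ is nonnegative, depends only on $(p,s)$, and vanishes for $p\ge R$. If $d\ge2$, we take $p$ as variable instead of $\mu$ and obtain
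\begin{equation}\label{eq:out}
2r^{d-1}\psi(r)=\omega(0)\int\!\!\int_0^R\bigl(e^{bL/s}+\Psi\bigr)\,\frac{e^{-b\sqrt{r^2-p^2}/s}}{\sqrt{1-p^2/r^2}}\;p^{d-2}\,dp\,\nu(ds).
\end{equation}
The right side decreases with $r$. Thus $\psi'\le-(d-1)\psi/r\le-\alpha\psi$.

If $d=1$, then $L=R$, $s_0=br/A>0$, and $e^{bR/s}+\Psi$ decreases with $s$. By \eqref{eq:cheb},
$$
-2r(\psi'+\alpha\psi)=\int\bigl(e^{bR/s}+\Psi\bigr)N_A(z)\,\nu(ds)\ge0 .
$$

\noindent{\sl Step 3. The region $r<R$.}
For fixed $(s,\mu)$, both $L$ and $\Psi$ are nonincreasing in $r$. Consequently
\begin{equation}\label{eq:DE}
\partial_rD\le-\frac{b\mu}s\,D,\qquad \partial_rE\ge\frac{a\mu}s\,E\ge0 .
\end{equation}
Since $L-r\mu\ge R-r$, these derivatives are bounded in $(s,\mu)$, locally uniformly in $r\in(0,R)$. We may then differentiate $2(\psi-1)=\E(D-E)$, and we find
$$
-2r\bigl(\psi'+\alpha(\psi-1)\bigr)\ge\E\bigl[(z\mu-A)e^{-z\mu}\Psi+AE\bigr]=:Z .
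$$
It remains to show that $Z\ge0$.

We compare $L$, $E$ and $\Psi$ with their values at $\mu=0$, namely
$$
L_0=\sqrt{R^2-r^2},\qquad E_0=e^{-aL_0/s},\qquad \Psi_0=\frac ba(1-E_0)-1 .
$$
From $L^2=L_0^2+r^2\mu^2$ we get $L_0\le L\le L_0+r\mu$, and then
$$
E\ge E_0,\qquad 0\le\Psi-\Psi_0=\frac baE_0\bigl(1-e^{-a(L-L_0)/s}\bigr)\le z\mu\,E_0 .
$$
It follows that $(z\mu-A)e^{-z\mu}(\Psi-\Psi_0)\ge-Az\mu e^{-z\mu}E_0\ge-AE_0/e$. Therefore
\begin{equation}\label{eq:Z}
Z\ge\int\Psi_0\,N_A(z)\,\nu(ds)+A(1-e^{-1})\int E_0\,\nu(ds).
\end{equation}
The function $\Psi_0$ is bounded and decreasing in $s$. If $\bar N=0$, the first integral is nonnegative by \eqref{eq:cheb}, and we are done.

Otherwise $A=1$ and $\bar N>0$. Then \eqref{eq:cheb} gives $\int(\Psi_0)_+N_1\,d\nu\ge0$. For the negative part, we have $(\Psi_0)_-\le E_0$ because $b\ge a$, and $N_1\le\sup_{y}(y-1)e^{-y}=e^{-2}$. So \eqref{eq:Z} yields $Z\ge(1-e^{-1}-e^{-2})\int E_0\,d\nu\ge0$.
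\end{proof}

\subsection{Monotonicity of $I$ and $\varrho$}

\begin{proof}[Proof of Theorem~\ref{theo:main}(1)]
{\sl Step 1. We prove that $I\in\CC$.}
Let $J_0(r):=\exp(-\int_0^r\alpha)\,\one_{r<1}$. Then $J_0\in\CC$, $J_0'+\alpha J_0\le0$, and $J_0\le CI$ for some constant $C$. The sums $W_n:=J_0+TJ_0+\dots+T^nJ_0$ satisfy
$$
0\le W_n\le C(n+1)I,\qquad W_{n+1}=J_0+TW_n,\qquad TW_n-W_n=T^{n+1}J_0-J_0 .
$$
If $W_n\in\CC$, Proposition~\ref{prop:key} gives
$$
W_{n+1}'\le J_0'-\alpha\,(TW_n-W_n)=J_0'+\alpha J_0-\alpha\,T^{n+1}J_0\le0 .
$$
By induction, $W_n\in\CC$ for all $n$.

By Helly's theorem and dominated convergence, a subsequence of $W_n/(n+1)$ converges in $L^1$ to some $W\in\CC$. This limit satisfies $TW=W$ and $\int W=\int J_0>0$. By Lemma~\ref{lem:comp}, it is a positive multiple of $I$. Hence $I\in\CC$, and $I=TI$ is continuous for $r>0$.

\smallskip\noindent{\sl Step 2. From $I$ to $\varrho$.}
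Write $I=\int\one_{B(0,R)}\,\sigma(dR)$ with $\sigma\ne0$. Then $\varrho=\int\varrho_R\,\sigma(dR)$, where $2\varrho_R=\E(g^-+g^+)$ is bounded and continuous. For $r>R$, we have $\varrho_R=\psi/b$ with $\psi'\le-\alpha\psi<0$. For $r<R$, \eqref{eq:g} and \eqref{eq:DE} give
$$
2\varrho_R'\le-\E\Bigl[\frac\mu s(E+D)\Bigr].
$$
Since $\Psi\ge-e^{-aL/s}$, we have $E+D\ge e^{-aL/s}(e^{ar\mu/s}-e^{-br\mu/s})>0$. So each $\varrho_R$ is strictly decreasing. Thus $\varrho$ is continuous and strictly decreasing on $(0,\infty)$.
\end{proof}

The form of $\nu$ played no role in this proof. It applies to any rotationally invariant law of the post-tumble velocity without an atom at $0$, as soon as there is a stationary state with bounded and integrable spatial density.

\subsection{Stationary state of the nonlinear system}

\begin{proof}[Proof of Theorem~\ref{theo:NL}(1)]
Let $Y>0$ be the decaying fundamental solution of $1-\Delta$. Let $j$ be the smooth radial solution of $\Delta j=j$ with $j(0)=1$. We have $Y'<0<j'$ on $(0,\infty)$. For a bounded radial source $n$, the function $S_n:=Y*n$ is given by
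$$
S_n(r)=Y(r)\int_{|y|<r}jn\,dy+j(r)\int_{|y|>r}Yn\,dy ,
$$
and $S_n'$ by the same formula with $Y'(r)$ and $j'(r)$ in front of the integrals. Since $S_1=1$,
$$
\zeta(r):=-Y'(r)\int_{|y|<r}j=j'(r)\int_{|y|>r}Y>0 .
$$
Assume that $|n-\varrho|\le\delta\varrho$ with $\delta\in[0,1)$. As $\varrho$ is strictly decreasing,
\begin{equation}\label{eq:Sprime}
S_n'(r)\le\zeta(r)\varrho(r)\bigl[(1+\delta)\theta(r)-(1-\delta)\bigr],\qquad
\theta(r):=\frac{\int_{|y|>r}Y\varrho}{\varrho(r)\int_{|y|>r}Y}<1 .
\end{equation}
Taking $n=\varrho$ and $\delta=0$, we find $S'<0$ on $(0,\infty)$. The rates \eqref{eq:NL} and \eqref{eq:K} then coincide.
\end{proof}

\section{The stationary state at infinity}\label{sec:tail}

\subsection{The dispersion relation}
We set
$$
c_0:=-\Lambda'(0)=\frac{V_1}2\Bigl(\frac1a-\frac1b\Bigr)>0,\qquad c_1:=\Lambda'(\gamma^*)=\int_\VV\frac{v_1\bar K\,dv}{(\bar K-\gamma^*v_1)^2}.
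$$

\begin{lem}\label{lem:disp}
We have $\gamma^*>0$, $\Lambda<1$ on $(0,\gamma^*)$ and $\Lambda(\gamma^*)\le1$. The number $c_1$ is finite, and it is positive if $\Lambda(\gamma^*)=1$.

If $d\le3$, then $\gamma^*<b/V_0$ and $\Lambda(\gamma^*)=1$. If $d\ge4$, there is $\chi_d\in(0,1)$ such that $\gamma^*=b/V_0$ exactly when $\chi\ge\chi_d$, and $\Lambda(\gamma^*)<1$ exactly when $\chi>\chi_d$.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:disp}]
The function $\Lambda:[0,b/V_0]\to(0,\infty]$ is continuous and strictly convex, with $\Lambda(0)=1$ and $\Lambda'(0)<0$. This gives the first assertions, except for the finiteness of $c_1$. Next,
$$
\Lambda(b/V_0)=\int_{v_1>0}\frac{dv}{1-v_1/V_0}+\int_{v_1<0}\frac{dv}{1+b|v_1|/(aV_0)} .
$$
The variable $u=v_1/V_0$ has a density proportional to $(1-u^2)^{(d-1)/2}$. So the first integral decreases with $d$. For $d=1,2,3,4$ it equals
$$
\infty,\qquad 1+\frac2\pi,\qquad \frac98,\qquad \frac23+\frac8{9\pi}<1 .
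$$
The second integral is continuous and strictly decreasing in $\chi$, and tends to $0$ as $\chi\to1$. At $\chi=0$ the sum exceeds $1$ by Jensen's inequality. This proves the classification.

Finally, when $\gamma^*=b/V_0$ we have $d\ge4$, so that in every case
\begin{equation}\label{eq:94}
\int_\VV(\bar K-\gamma^*v_1)^{-9/4}\,dv<\infty .
\end{equation}
In particular $c_1$ is finite.
\end{proof}

\subsection{Long runs and short runs}
In the rest of this section we write $\gamma=\gamma^*$, $x=re_1$ with $r\ge2$, $v=(v_1,v_\perp)$, and
$$
J_q(y):=\max(1,|y|)^{-q}e^{-\gamma|y|},\qquad q\in\R .
$$
We split $T=T_{\rm s}+T_{\rm l}$, where $T_{\rm s}$ collects the short runs $|x-y|\le r/2$ and $T_{\rm l}$ the long ones.

\begin{lem}\label{lem:long}
If $q<(d+1)/2$, then $T_{\rm l}J_q(x)\lesssim r^{-3/2}J_q(x)$. If $\gamma=b/V_0$, there is $\kappa>0$ such that
\begin{equation}\label{eq:Plong}
P(x,y)\,e^{-\gamma|y|}\lesssim J_d(x)\,e^{-\kappa(|y|-y_1)-\kappa(|y|-r)_+}\quad\hbox{for }|x-y|>r/2,
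\end{equation}
and $T_{\rm l}(J_d\one_{|y|>R})(x)\lesssim R^{-3/2}J_d(x)$ uniformly in $R\ge1$.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:long}]
By \eqref{eq:P}, a long run satisfies $P(x,y)e^{-\gamma|y|}\lesssim J_d(x)e^{-\Xi}$, where
$$
\Xi:=\frac a{V_0}\,\ell_-+\Bigl(\frac b{V_0}-\gamma\Bigr)\ell_++\gamma\,(\ell_++|y|-r).
$$
The three terms are nonnegative by \eqref{eq:ell}. If $\gamma<b/V_0$, then $\Xi\gtrsim|x-y|$, and $T_{\rm l}J_q/J_q$ is exponentially small in $r$.

If $\gamma=b/V_0$, then $d\ge4$ and $\Xi\gtrsim|x-y|+|y|-r$. The last quantity is at least $|y|-y_1$ and at least $(|y|-r)_+$, which gives \eqref{eq:Plong}. The integral of $e^{-\kappa(|y|-y_1)}$ over the sphere $|y|=r'$ is $O(\langle r'\rangle^{(d-1)/2})$. Hence, for $R\ge0$,
$$
T_{\rm l}(J_q\one_{|y|>R})(x)\lesssim J_d(x)\int_R^\infty\langle r'\rangle^{\frac{d-1}2-q}\,e^{-\kappa(r'-r)_+}\,dr' .
$$
This is $O(r^{-(d-1)/2}J_q(x))$ if $q<(d+1)/2$, and $O(R^{-(d-1)/2}J_d(x))$ if $q=d$.
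\end{proof}

\begin{lem}\label{lem:short}
For every $q\in\R$,
$$
\frac{T_{\rm s}J_q(x)}{J_q(x)}=\Lambda(\gamma)+\frac1r\Bigl(qc_1-\frac{d-1}2(c_1-c_0)\Bigr)+O(r^{-5/4}).
$$
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:short}]
Let $y=x-\tau v$ and $h:=J_q(y)/J_q(x)$. Along the backward characteristic, $K$ always equals $a$ if $v_1<0$. If $v_1>0$, it equals $b$ until time $\tau_0:=rv_1/|v|^2$ and $a$ afterwards. Thus
\begin{equation}\label{eq:split}
\frac{T_{\rm s}J_q(x)}{J_q(x)}=\iint_{\tau|v|\le r/2}he^{-\gamma\tau v_1}\,d\varpi+\iint_{\tau|v|\le r/2}h\,w\,d\tau dv,
\end{equation}
where
$$
d\varpi:=\bar Ke^{-(\bar K-\gamma v_1)\tau}d\tau dv,\qquad
w:=be^{-b\tau_0}\bigl(e^{-a(\tau-\tau_0)}-e^{-b(\tau-\tau_0)}\bigr)\one_{0<\tau_0<\tau}.
$$

\noindent{\sl Step 1. The first term.}
The measure $\varpi$ has mass $\Lambda(\gamma)$. Set $\Gamma:=1+\tau+\tau^2|v_\perp|^2$. Since $|v_\perp|^2\le2V_0(V_0-v_1)\lesssim\bar K-\gamma v_1$, integration in $\tau$ and \eqref{eq:94} give
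\begin{equation}\label{eq:moment}
\iint\Gamma^{5/4}\,d\varpi<\infty .
\end{equation}
For a short run, $r/2\le|y|\le3r/2$ and
$$
|y|=r-\tau v_1+\eta,\qquad 0\le\eta=\frac{\tau^2|v_\perp|^2}{|y|+r-\tau v_1}=\frac{\tau^2|v_\perp|^2}{2r}\bigl(1+O(\tau/r)\bigr).
$$
So $he^{-\gamma\tau v_1}=(|y|/r)^{-q}e^{-\gamma\eta}$ is bounded, and
$$
he^{-\gamma\tau v_1}\one_{\tau|v|\le r/2}=1+\frac{q\tau v_1}r-\frac{\gamma\tau^2|v_\perp|^2}{2r}+O\bigl((\Gamma/r)^{5/4}\bigr).
$$
Indeed, the error is $O(\Gamma^2/r^2)$ when $\Gamma/r$ is small, and $O(\Gamma/r)$ otherwise. The first term of \eqref{eq:split} is therefore
$$
\Lambda(\gamma)+\frac{qc_1}r-\frac1r\int_\VV\frac{\gamma\bar K|v_\perp|^2}{(\bar K-\gamma v_1)^3}\,dv+O(r^{-5/4}).
$$

To compute the last integral, consider
$$
\phi(u):=\frac{\bar K(u)}{2(\bar K(u)-\gamma u)^2}-\frac1{2\bar K(u)} .
$$
This function is continuous at $0$, and $\phi'=\gamma\bar K(\bar K-\gamma u)^{-3}$. The density of $v_1$ is proportional to $(V_0^2-v_1^2)^{(d-1)/2}$, and the mean of $|v_\perp|^2$ given $v_1$ is $\frac{d-1}{d+1}(V_0^2-v_1^2)$. An integration by parts gives
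$$
\int_\VV|v_\perp|^2\phi'(v_1)\,dv=(d-1)\int_\VV v_1\phi(v_1)\,dv=\frac{d-1}2(c_1+c_0).
$$
There is no boundary term, even if $\gamma=b/V_0$, since then $(d+1)/2>2$.

\smallskip\noindent{\sl Step 2. The second term.}
On its domain of integration, $\mu=\tau_0s/r\le1/2$. In particular this term vanishes if $d=1$. Let $d\ge2$. We have $\gamma v_1\le b/2$ and
$$
|y|\ge r\sqrt{1-\mu^2}\ge r-\tau_0v_1,\qquad \bigl||y|^2-r^2\bigr|=s^2|\tau^2-2\tau\tau_0|\le V_0^2\tau^2 .
$$
Hence $h\lesssim e^{b\tau_0/2}$ and $|h-1|\lesssim e^{b\tau_0/2}\tau^2/r$. With $\kappa=\min(a,b/2)$, we obtain
\begin{equation}\label{eq:hw}
hw\lesssim e^{-\kappa\tau},\qquad |h-1|\,w\lesssim e^{-\kappa\tau}\tau^2/r .
\end{equation}
In the variables $(s,\tau_0)$, the measure $dv$ becomes
$$
\frac s{2r}\,\omega(\tau_0s/r)\,\nu(ds)\,d\tau_0=\frac{s\,\omega(0)}{2r}\bigl(1+O(\tau_0^2/r^2)\bigr)\,\nu(ds)\,d\tau_0 .
$$
We replace $h$ and the last bracket by $1$, and then drop the constraint $\tau s\le r/2$. The total error is $O(r^{-2})$. Now $\iint w\,d\tau d\tau_0=1/a-1/b$, and $V_1=\E(s\mu)=\omega(0)\,\E(s)/(d-1)$. So the second term of \eqref{eq:split} equals $(d-1)c_0/r+O(r^{-2})$. Adding the two terms concludes the proof.
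\end{proof}

\subsection{The equivalent at infinity}

\begin{prop}\label{prop:limit}
The ratio $I/J_\beta$ has a limit in $(0,\infty)$ as $r\to\infty$.
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:limit}]
We assume $\Lambda(\gamma)=1$ in Steps 1 to 3, and $\Lambda(\gamma)<1$ in Step 4.

\smallskip\noindent{\sl Step 1. Two-sided bounds.}
We have $\beta\le(d-1)/2$. For $q<(d+1)/2$, Lemmas~\ref{lem:long} and~\ref{lem:short} give
$$
TJ_q=\Bigl(1+\frac{c_1(q-\beta)}r+O(r^{-5/4})\Bigr)J_q .
$$
Let $U:=J_\beta-\frac12J_{\beta+1/8}$ and $\widetilde U:=J_\beta+J_{\beta+1/8}$. As $c_1>0$, we have $TU\le U$ and $T\widetilde U\ge\widetilde U$ outside a large ball. On that ball $\widetilde U/C\le I\le CU$ for some $C$. By Lemma~\ref{lem:comp}, these bounds hold everywhere. So $u:=I/U$ is bounded, and $\underline u:=\liminf_{r\to\infty}u>0$.

\smallskip\noindent{\sl Step 2. The ratio is almost constant on long intervals.}
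Define a measure $Q_r$ on $\R_+$ by $\int\varphi\,dQ_r=T(U\varphi)(r)/U(r)$. Then $u(r)=\int u\,dQ_r$, and $Q_r$ has mass at most one for large $r$.

By the two preceding lemmas and their proofs, the long runs and the term involving $w$ contribute a mass $O(1/r)$ to $Q_r$. The rest of $Q_r$ is the image, under $(\tau,v)\mapsto|x-\tau v|$, of $\varpi$ multiplied by a uniformly bounded density which tends to $1$ pointwise. Also $r-|x-\tau v|\to\tau v_1$. We claim that
\begin{equation}\label{eq:Q}
\int|r-r'|^{5/4}\,Q_r(dr')\lesssim1,\qquad \lim_{r\to\infty}\int(r-r')\,Q_r(dr')=\iint\tau v_1\,d\varpi=c_1 .
\end{equation}
For short runs, the bound follows from $|r-r'|\le V_0\tau$, \eqref{eq:moment} and \eqref{eq:hw}. For long runs, it follows from Lemma~\ref{lem:long} with $q=\beta$ and $q=\beta-5/4$. The limit then holds by uniform integrability.

Take $r_n\to\infty$ with $u(r_n)\to\underline u$. The functions $t\mapsto I(r_n+t)/U(r_n)$ are monotone and locally uniformly bounded. Along a subsequence they converge pointwise to $e^{-\gamma t}u_\infty(t)$, with $u_\infty$ bounded. Thus $u(r_n+t_n)\to u_\infty(t)$ whenever $t_n$ tends to a continuity point $t$ of $u_\infty$. Dominated convergence gives
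$$
u_\infty(t)=\iint u_\infty(t-\tau v_1)\,d\varpi,\qquad t\in\R .
$$
So $u_\infty$ is invariant under convolution with a probability density. A bounded function on $\R$ with this property is constant, by the Choquet--Deny theorem \cite{CD}. Hence $u_\infty=\underline u$. Monotone functions converging to a continuous limit do so locally uniformly, and therefore $u(r_n+\cdot)\to\underline u$ locally uniformly.

\smallskip\noindent{\sl Step 3. Propagation to infinity.}
Fix $\eps>0$. For $M$ to be chosen, set $R:=r_n-M$, $g(t):=1-(1+t)^{-1/8}$ and
$$
\Phi(r'):=\sup u\quad\hbox{if }r'<R,\qquad \Phi(r'):=\underline u+\eps+\eps\,g(r'-R)\quad\hbox{if }r'\ge R .
$$
Let $r=R+t$ with $t\ge M$. Since $g$ is concave,
$$
\Phi(r')\le\Phi(r)-\eps g'(t)\,(r-r')\one_{r-r'\le t}+(\sup u)\one_{r-r'>t}.
$$
We integrate against $Q_r$ and use \eqref{eq:Q}. For large $n$, and with $C$ independent of $M$ and $n$,
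$$
\int\Phi\,dQ_r\le\Phi(r)-\frac\eps8(1+t)^{-9/8}\Bigl(\frac{c_1}2-Ct^{-1/4}\Bigr)+Ct^{-5/4}.
$$
We fix $M$ so large that the right side is at most $\Phi(r)$ for all $t\ge M$. Then $T(U\Phi)\le U\Phi$ for $r\ge r_n$. For large $n$, Step 2 gives $I\le U\Phi$ for $r\le r_n$. By Lemma~\ref{lem:comp}, $u\le\Phi$, so $\limsup u\le\underline u+2\eps$. As $\eps$ is arbitrary and $U\sim J_\beta$, we obtain $I/J_\beta\to\underline u$.

\smallskip\noindent{\sl Step 4. The case $\Lambda(\gamma)<1$.}
Here $\gamma=b/V_0$ and $\beta=d$. By Lemmas~\ref{lem:long} and~\ref{lem:short}, there are $R\ge2$ and $\vartheta<1$ such that $T(J_d\one_{|y|>R})\le\vartheta J_d$ for $r>R$. By \eqref{eq:Plong} and the boundedness of $T$ on $L^\infty$, we also have $T(I\one_{|y|\le R})\le CJ_d$. Consequently
$$
U:=I\one_{|y|\le R}+\frac C{1-\vartheta}\,J_d\one_{|y|>R}
$$
satisfies $TU\le U$ for $r>R$. Lemma~\ref{lem:comp} shows that $u:=I/J_d$ is bounded.

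For fixed $y$ and $r\to\infty$, we have $|x-y|=r-y_1+o(1)$ and $\ell_-\to(y_1)_-$. So \eqref{eq:P} gives
$$
P(x,y)/J_d(x)\to V_0^d\exp\bigl(\gamma y_1+(b-a)(y_1)_-/V_0\bigr).
$$
The function $\langle y\rangle^{-d}e^{-\kappa(|y|-y_1)}$ is integrable. By \eqref{eq:Plong} and dominated convergence, $T_{\rm l}I/J_d$ tends to a number $u_0\in(0,\infty)$. Short runs only involve $|y|\ge r/2$, so Lemma~\ref{lem:short} yields
$$
\limsup u\le u_0+\Lambda(\gamma)\limsup u,\qquad \liminf u\ge u_0+\Lambda(\gamma)\liminf u .
$$
Hence $u\to u_0/(1-\Lambda(\gamma))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}(2)]
Let $C_I$ be the limit of $I/J_\beta$. We have $\varrho\asymp I\asymp J_\beta$ on $\R^d$, and
$$
b\,\varrho(x)=I(x)+(b-a)\int_{v_1<0}\int_0^\infty e^{-a\tau}I(x-\tau v)\,d\tau dv .
$$
In this integral $I(x-\tau v)\le I(x)$. Dominated convergence gives \eqref{eq:tail}, with
$$
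C^*=\frac{C_I}b\Bigl(1+(b-a)\int_{v_1<0}\frac{dv}{a-\gamma v_1}\Bigr).
$$
As $\beta\le d$, it follows that $G\notin L^1(m_\gamma)$. Keeping only $\tau\le1$ in $G=\RR I$ gives $G\gtrsim J_\beta$.

For the upper bounds, let $0<\gamma'<b/V_0$ and $y=x-\tau v$. By \eqref{eq:ell},
$$
\int_0^\tau K(x-\tau'v,v)\,d\tau'-\gamma'(|x|-|y|)\ge\min(a,b-\gamma'V_0)\,\tau .
$$
So $\RR$ preserves any bound of the form $C\langle x\rangle^{-q}e^{-\gamma'|x|}$, up to the value of $C$. This applies to every $\gamma'<\gamma^*$ with $q=0$, and to $\gamma'=\gamma^*$ with $q=\beta$ if $\gamma^*<b/V_0$.
\end{proof}

\section{Asymptotic stability of the stationary state}\label{sec:stab}

\subsection{Weighted $L^1$ estimates}
From now on $\gamma$ is again a free parameter. On $(\lambda_0(\gamma),\infty)$, the function $\Lambda(\gamma,\cdot)$ decreases continuously to $0$. For $\gamma\in(0,\gamma^*)$ we have $\lambda_0(\gamma)<0$ and $\Lambda(\gamma,0)<1$, hence $H(\gamma)<0$. The implicit function theorem at $(0,0)$ gives
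\begin{equation}\label{eq:H0}
H(\gamma)=\gamma\,\frac{\int v_1/\bar K}{\int1/\bar K}+O(\gamma^2)=-\chi V_1\gamma+O(\gamma^2).
\end{equation}
Also $H(\gamma)\to0$ as $\gamma\uparrow\gamma^*$. This follows from the same theorem at $(\gamma^*,0)$ if $\gamma^*<b/V_0$, and from $H(\gamma)\ge\gamma V_0-b$ otherwise.

The dual operator is $\LL^*m=v\cdot\nabla_xm+K\int_\VV(m'-m)\,dv'$. The next lemma refines the weight of \cite[Lemma 2.2]{MW}, which is designed for small $\gamma$.

\begin{lem}\label{lem:weight}
Let $\gamma\in\R$ and $\lambda>H(\gamma)$. There are a $C^1$ weight $m(x,v)\asymp m_\gamma(x)$ and constants $M\ge0$, $R>0$ such that
$$
\LL^*m\le(\lambda+M\one_{|x|\le R})\,m .
$$
If $\gamma<0<\lambda$, one can take $M=0$.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:weight}]
Fix $\lambda'\in(H(\gamma),\lambda)$. Since $\Lambda(\gamma,\lambda')<1$, there is $\varphi\in C^1([-V_0,V_0])$ with
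$$
\varphi(u)\ge\frac{\bar K(u)}{\bar K(u)+\lambda'-\gamma u}\quad(u\ne0),\qquad \int_\VV\varphi(v_1)\,dv<1 .
$$
Let $u:=v\cdot x/\langle x\rangle$ and $m:=e^{\gamma\langle x\rangle}\varphi(u)$. We have $K=\bar K(u)$ and $|v\cdot\nabla_xu|\le V_0^2/\langle x\rangle$. For large $|x|$ we also have $\int_\VV\varphi(u)\,dv\le1$, and then
$$
e^{-\gamma\langle x\rangle}\LL^*m\le(\gamma u-K)\varphi+K+\frac C{\langle x\rangle}\le\lambda'\varphi+\frac C{\langle x\rangle}\le\lambda\varphi .
$$
As $\LL^*m/m$ is bounded, the first claim follows.

If $\gamma<0<\lambda$, then $m$ is bounded. Choose a concave nondecreasing $C^1$ function $\Theta$ which is the identity near $0$ and is constant beyond $\inf_{|x|\le R}m$. Then $\Theta(m)\asymp m$, and concavity gives
$$
\LL^*\Theta(m)\le\Theta'(m)\LL^*m\le\lambda\,\Theta'(m)\,m\le\lambda\,\Theta(m).\qedhere
$$
\end{proof}

\subsection{Exponential weights}

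\begin{proof}[Proof of Theorem~\ref{theo:main}(3)]
{\sl Step 1. Upper bound.}
We use a splitting and Duhamel's formula, as in \cite{MW}. Take $\lambda'$ with $\max(H(\gamma),-\kappa_0)<\lambda'<\lambda$, and let $m,M,R$ be given by Lemma~\ref{lem:weight} for $\lambda'$. Set $\AA:=M\one_{|x|\le R}$ and $\BB:=\LL-\AA$. The semigroup $S_\BB$ is positive and $\BB^*m\le\lambda'm$. Its norm on $L^1(m_\gamma)$ is thus $O(e^{\lambda't})$.

The operator $\AA$ is bounded from $L^1$ into both $L^1(m_\gamma)$ and $L^1(m_{\gamma_0})$. The projection $\Pi^\perp:=1-\Pi$ is bounded on $L^1(m_\gamma)$, by part (2). With $*$ denoting convolution in time,
$$
S_\LL\Pi^\perp=\Pi^\perp S_\BB+(S_\LL\Pi^\perp)*(\AA S_\BB)=S_\BB\Pi^\perp+S_\BB*(\AA S_\LL\Pi^\perp).
$$
The first identity and \eqref{eq:MW} show that $S_\LL(t)\Pi^\perp:L^1(m_\gamma)\to L^1$ has norm $O(e^{\lambda't})$. The second one then bounds the norm of $S_\LL(t)\Pi^\perp=S_\LL(t)-\Pi$ on $L^1(m_\gamma)$ by $C(1+t)e^{\lambda't}$.

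\smallskip\noindent{\sl Step 2. Lower bound.}
Fix $t$ and a nonzero, compactly supported $0\le g_0\in L^1$. Consider the data $f_0^R:=e^{-\gamma R}g_0(x-Re_1,v)$ as $R\to\infty$. We have $\Pi f_0^R\to0$ in $L^1(m_\gamma)$. Moreover $K(x+Re_1,v)\to\bar K$ almost everywhere, and $e^{-\gamma R}m_\gamma(x+Re_1)\to e^{\gamma x_1}$ locally uniformly.

By Duhamel's formula, $e^{\gamma R}(S_\LL(t)f_0^R)(x+Re_1,v)$ converges in $L^1$, with a fixed compact support. Its limit $g(t)$ solves \eqref{eq:RT} with rate $\bar K$ and datum $g_0$. The operator norm in \eqref{eq:exp} is therefore at least $\int\hat g(t)\,dv/\int\hat g(0)\,dv$, where $\hat g:=\int g\,e^{\gamma x_1}dx$ solves
$$
\partial_t\hat g=(\gamma v_1-\bar K)\,\hat g+\int_\VV\bar K\hat g\,dv .
$$
The datum $\hat g(0)\ge0$ is arbitrary. If $H(\gamma)>\lambda_0(\gamma)$, then $\Lambda(\gamma,H(\gamma))=1$, and we use the solution $\hat g=e^{H(\gamma)t}/(\bar K+H(\gamma)-\gamma v_1)$. If $H(\gamma)=\lambda_0(\gamma)$, we use $\hat g(t)\ge e^{(\gamma v_1-\bar K)t}\hat g(0)$ and concentrate $\hat g(0)$ where $\gamma v_1-\bar K$ is close to $\lambda_0(\gamma)$.
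\end{proof}

\subsection{General data and polynomial weights}

\begin{proof}[Proof of Theorem~\ref{theo:main}(4)]
By \eqref{eq:H0}, there are a small $\gamma>0$ and some $\lambda<-\gamma c$ for which \eqref{eq:exp} holds. We apply it to $f_0\one_{|x|\le ct}$, whose norm in $L^1(m_\gamma)$ is at most $e^{\gamma ct}$. For the rest of $f_0$ we use $\|S_\LL(t)-\Pi\|_{L^1\to L^1}\le2$. This gives the upper bound in \eqref{eq:TV}.

For the lower bound, choose $\eps>0$ with $c'-2\eps>\chi V_1$. By \eqref{eq:H0}, $\lambda:=\delta(c'-2\eps)>H(-\delta)$ for small $\delta>0$. By Lemma~\ref{lem:weight}, the norm of $S_\LL(t)$ on $L^1(m_{-\delta})$ is $O(e^{\lambda t})$. Hence
$$
\iint_{|x|\le\eps t}S_\LL(t)\bigl(f_0\one_{|x|>c't}\bigr)\lesssim e^{\delta\eps t+\lambda t-\delta c't}=e^{-\delta\eps t}.
$$
Since $S_\LL(t)f_0-G$ has zero mass and $G$ decays exponentially,
$$
\|S_\LL(t)f_0-G\|_{L^1}\ge2\iint_{|x|>\eps t}\bigl(S_\LL(t)f_0-G\bigr)\ge2\iint_{|x|>c't}f_0-Ce^{-\kappa t}.
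$$

Finally, we apply the upper bound to the positive and negative parts of $f_0\in L^1_k$, and the lower bound to data supported in $c't<|x|<c't+1$. All limit points of $t^k\|S_\LL(t)-\Pi\|_{L^1_k\to L^1}$ thus lie between $2(c')^{-k}$ and $2c^{-k}$. We let $c$ and $c'$ tend to $\chi V_1$.
\end{proof}

\subsection{Symmetric perturbations in the nonlinear system}

\begin{proof}[Proof of Theorem~\ref{theo:NL}(2)]
The function $\theta$ of \eqref{eq:Sprime} is continuous and smaller than $1$ on $(0,\infty)$, and $\theta(0^+)<1$. By \eqref{eq:tail} and $Y(r)\sim Cr^{(1-d)/2}e^{-r}$, it tends to $1/(1+\gamma^*)$ at infinity. So $\sup\theta<1$. By \eqref{eq:Sprime}, there is $\eps>0$ with the following property: if $f$ is symmetric and $|f-G|\le2\eps G$, its signal satisfies $S'<0$ on $(0,\infty)$. The rate $1-\chi\sign(v\cdot\nabla_xS)$ then coincides with \eqref{eq:K}.

The semigroup $S_\LL$ preserves symmetry and the inequality $|f-G|\le\eps G$. Hence $S_\LL(t)f_0$ solves the nonlinear system, and it converges by Theorem~\ref{theo:main}(3).

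For uniqueness, let $f$ be any symmetric solution. It solves a linear equation $\partial_tf=\widetilde\LL(t)f$ of the form \eqref{eq:RT}, with a measurable rate taking values in $[a,b]$. That equation obeys the comparison principle. Since $\LL G=0$ and $\varrho\lesssim G$,
$$
|\widetilde\LL(t)G|=|(\widetilde\LL(t)-\LL)G|\le2\chi(G+\varrho)\le CG .
$$
It follows that $(1-\eps)e^{-Ct}G\le f(t)\le(1+\eps)e^{Ct}G$. Thus $|f-G|\le2\eps G$ on an interval $[0,t_1]$, with $t_1>0$ depending only on $\eps$ and $C$. On this interval $f(t)=S_\LL(t)f_0$. In particular $|f(t_1)-G|\le\eps G$, and we repeat the argument from $t_1$.
\end{proof}

\end{document}
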